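# A short proof of the second-order coding theorem for the multiple-access channel with degraded message sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarlett and Tan characterized the second-order rate region of the discrete memoryless multiple-access channel with degraded message sets. We give a short, self-contained proof. Achievability and converse both follow from one two-sided finite-length bound and Lindeberg's central limit theorem. The proof uses no expurgation, time-sharing or Berry–Esseen estimate, and singular dispersion matrices need no separate treatment. We also show that the printed statement needs two small amendments: a closure, and a sign condition at one endpoint.

## 1. The theorem

Logarithms are natural. Vector inequalities, strict or not, hold in each coordinate. A scalar added to a vector is added to each coordinate. We write $A(u_1,u_2)=(u_1,u_1+u_2)$.

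Let $W(y|x)$ be a channel with finite alphabets, where $x=(x_1,x_2)\in\mathcal X=\mathcal X_1\times\mathcal X_2$. A code of length $n$ has a uniform message $m=(m_1,m_2)\in[M_1]\times[M_2]$, codewords
$$\mathbf x(m)=(\mathbf x_1(m_1,m_2),\,\mathbf x_2(m_2)),$$
and disjoint decoding sets $D_m\subseteq\mathcal Y^n$.

Fix $\varepsilon\in(0,1)$ and a rate pair $R=(R_1,R_2)\ge0$. A pair $L\in\mathbb R^2$ is *achievable* if some sequence of codes, with average error probabilities $\varepsilon_n$, satisfies
$$\liminf_n\frac{\log M_{k,n}-nR_k}{\sqrt n}\ge L_k\quad(k=1,2),\qquad \limsup_n\varepsilon_n\le\varepsilon. \tag{1}$$
The *second-order region* $\mathcal L$ is the closure of the set of achievable pairs. Throughout, $r=AR$ and $\ell=AL$.

For a distribution $P$ on $\mathcal X$, let $(X,Y)\sim P\times W$ and define
$$j_P(x,y)=\left(\log\frac{W(y|x)}{P_{Y|X_2}(y|x_2)},\ \log\frac{W(y|x)}{P_Y(y)}\right),$$
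$$I(P)=(I_1(P),I_2(P))=\mathbb E\,j_P(X,Y),\qquad V(P)=\mathbb E\,\mathrm{Cov}\big(j_P(X,Y)\mid X\big).$$
Thus $I_1=I(X_1;Y|X_2)$ and $I_2=I(X_1,X_2;Y)$. Conditional distributions given letters of probability zero are chosen arbitrarily.

Let $Z_P\sim\mathcal N(0,V(P))$, which may be degenerate, and put
$$G(P)=\{w\in\mathbb R^2:\Pr(Z_P\ge w)\ge1-\varepsilon\},\qquad q_k(P)=\sqrt{V_{kk}(P)}\;\Phi^{-1}(\varepsilon).$$
The set $G(P)$ is called $\Psi^{-1}(V(P),\varepsilon)$ in [1]. It is nonempty, closed, downward closed, and bounded above by $(q_1(P),q_2(P))$.

The capacity region is $\mathcal C=\{R\ge0:AR\le I(P)\text{ for some }P\}$. Let
$$\Pi=\{P:I(P)\ge r\}.$$
As in [1], we consider the outer boundary of $\mathcal C$. That is, $R\in\mathcal C$ is a *boundary point* if no $P$ has $I(P)>r$.

At a boundary point, let $T_-$ and $T_+$ be the images under $A$ of the left and right unit tangent vectors, each pointing away from $R$. For $P\in\Pi$ define
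$$\Gamma(P)=\begin{cases}
\{v:v_1\le q_1(P)\} & \text{(i) } I_1(P)=r_1,\ I_2(P)>r_2,\\
\{v:v_2\le q_2(P)\} & \text{(ii) } I_1(P)>r_1,\ I_2(P)=r_2,\\
(\mathbb R_+T_-+G(P))\cup(\mathbb R_+T_++G(P)) & \text{(iii) } I(P)=r.
\end{cases}$$
Here $\mathbb R_+=[0,\infty)$. The $T_-$ term is omitted if $R_1=0$, and the $T_+$ term is omitted if $R_2=0$.

**Theorem 1** (Scarlett and Tan [1], amended). *Let $R$ be a boundary point of $\mathcal C\neq\{0\}$. Let $L\in\mathbb R^2$, with $L_1\ge0$ if $R_1=0$. Then*
$$L\in\mathcal L\iff AL\in\bigcup_{P\in\Pi}\operatorname{cl}\Gamma(P).$$
*The set $\Gamma(P)$ is already closed, except possibly in case (iii) when $T_-\ge0$ or $T_+\ge0$.*

The statement printed in [1] has neither the closure nor the sign condition. Section 6 shows that it is false without them. Neither amendment loses any information:

- For $R_1>0$, Theorem 1 gives the printed identity whenever its right side is closed, which it must be to equal $\mathcal L$.
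- For $R_1=0$ and $L_1\le0$, the condition on $M_{1,n}$ in (1) is vacuous. So $L\in\mathcal L$ if and only if $(0,L_2)\in\mathcal L$.

## 2. Previous work and what is new

The single-user theorem is due to Strassen [4]; see also [5, 6]. Scarlett and Tan treated the Gaussian channel with degraded message sets in [2] and the discrete channel in [1]. Their discrete proof imports several steps from [2] and from Scarlett, Martinez and Guillén i Fàbregas [3]. I know of no other proof. The recent converse [7] concerns the ordinary Gaussian multiple-access channel, a different model.

The contribution here is the proof, together with the two amendments. The two proofs compare as follows.

| Proof in [1] | This proof |
|---|---|
| Reduction to maximal error, then to constant composition, then an imported converse bound | One inequality, summed over the messages of the original code (Lemma 1) |
| Eigendecomposition, three rank cases, two Berry–Esseen theorems, continuity of $\Psi^{-1}$ | Lindeberg's theorem, applied to summands of size $O(\log n)$ (Lemma 2) |
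| Coded time-sharing, analysed as in [3] | Concavity of $I$ |
| Separate converses for cases (i)–(iii), and for fast and slow convergence of $I(P_n)$ | One limit in $[-\infty,\infty]^2$ |

The main idea is to prove the coding theorem in a form that has no cases and no tangent vectors (Theorem 2). In that form, the type of a codeword directly supplies the displacement needed in the converse. The three cases then come from plane geometry.

Several ingredients are borrowed. Lemma 1 combines superposition coding [8], the usual change of measure for constant-composition codes (see [3]), the Verdú–Han argument [9], and Hayashi's device of mixing output distributions over types [5]. Passing to a convergent subsequence of types comes from [1]. Perturbing the input distribution by order $n^{-1/2}$ comes from [2].

Apart from elementary convexity in the plane, we use only the following textbook facts.

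**Types** [10]. Put $N=(n+1)^{|\mathcal X|}$. The set $\mathcal P_n$ of types of sequences in $\mathcal X^n$ has at most $N$ elements. The type class of $P\in\mathcal P_n$ has $P^n$-probability at least $1/N$.

**Entropy** [10]. Entropy and conditional entropy are concave in the joint distribution. On fixed finite alphabets, they change by $O(\eta\log(1/\eta))$ when the distribution changes by $O(\eta)$. Both properties pass to $I(P)=(H(Y|X_2),H(Y))-H(Y|X)$, because $H(Y|X)$ is linear in $P$.

**Weak convergence** [11, Ch. 2]. Consider sums of independent centred random vectors whose terms are bounded by constants tending to zero. If the covariance of the sum tends to $V$, singular or not, then the sum converges in law to $\mathcal N(0,V)$ (Lindeberg). If $Z_n\Rightarrow Z$, then $\limsup\Pr(Z_n\in E)\le\Pr(Z\in E)$ for closed $E$, and $\liminf\Pr(Z_n\in E)\ge\Pr(Z\in E)$ for open $E$ (portmanteau). Convergence in law is preserved by continuous maps and by adding convergent constants.

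## 3. Three lemmas

For $P\in\mathcal P_n$, take a sequence $\mathbf x=(x^{(1)},\dots,x^{(n)})$ of type $P$, let $\mathbf Y\sim W^n(\cdot|\mathbf x)$, and put
$$S_{n,P}=\sum_{i=1}^n j_P(x^{(i)},Y_i).$$
Its law does not depend on the choice of $\mathbf x$. Its mean is $nI(P)$ and its covariance is $nV(P)$. For $t\in\mathbb R^2$ define
$$F_n(t)=\max_{P\in\mathcal P_n}\Pr(S_{n,P}\ge t).$$

**Lemma 1.** *Let $p_n(M_1,M_2)$ be the largest average probability of correct decoding among codes of length $n$ and sizes $M_1,M_2$. For every $t\in\mathbb R^2$,*
$$F_n(t)-N\left[\frac{M_1-1}{e^{t_1}}+\frac{M_1(M_2-1)}{e^{t_2}}\right]\le p_n(M_1,M_2)\le F_n(t)+N\left[\frac{e^{t_1}}{M_1}+\frac{e^{t_2}}{M_1M_2}\right].$$

*Proof.* For $\mathbf x$ of type $P$, let $B(\mathbf x)$ be the set of $\mathbf y$ with
$$W^n(\mathbf y|\mathbf x)\ge e^{t_1}P^n_{Y|X_2}(\mathbf y|\mathbf x_2)\quad\text{and}\quad W^n(\mathbf y|\mathbf x)\ge e^{t_2}P_Y^n(\mathbf y). \tag{2}$$
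Then $W^n(B(\mathbf x)|\mathbf x)=\Pr(S_{n,P}\ge t)$.

*Upper bound.* The measures
$$Q(\cdot|\mathbf x_2)=\sum_{P\in\mathcal P_n}P^n_{Y|X_2}(\cdot|\mathbf x_2),\qquad Q=\sum_{P\in\mathcal P_n}P_Y^n$$
have mass at most $N$. Outside $B(\mathbf x(m))$, one of the inequalities in (2) fails. So for any code and any message,
$$W^n(D_m|\mathbf x(m))\le F_n(t)+e^{t_1}Q(D_m|\mathbf x_2(m_2))+e^{t_2}Q(D_m).$$
The decoding sets are disjoint. Hence $\sum_{m_1}Q(D_m|\mathbf x_2(m_2))\le N$ for each $m_2$, and $\sum_mQ(D_m)\le N$. Averaging over $m$ gives the bound.

*Lower bound.* Let $P$ attain $F_n(t)$, let $\mathcal T$ be its type class, and let $\mu=P^n(\cdot|\mathcal T)$. By symmetry, $P^n(\mathcal T|\mathbf x_2)$ takes one value on all $\mathbf x_2$ of type $P_{X_2}$, and it vanishes on other $\mathbf x_2$. That value is therefore at least $P^n(\mathcal T)\ge1/N$. Consequently
$$\mu(\mathbf x_1|\mathbf x_2)\le NP^n(\mathbf x_1|\mathbf x_2),\qquad \mu(\mathbf x)\le NP^n(\mathbf x). \tag{3}$$

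Draw the words $\mathbf X_2(m_2)$ independently from the marginal of $\mu$. Given these, draw the words $\mathbf X_1(m_1,m_2)$ independently from $\mu(\cdot|\mathbf X_2(m_2))$. Say that $m$ *passes* if $\mathbf Y\in B(\mathbf X(m))$, and decode to $m$ if it is the only message that passes.

The true message passes with probability $F_n(t)$. There are two kinds of competitor.

- There are $M_1-1$ competitors with the true $m_2$. Given $\mathbf X_2(m_2)=\mathbf x_2$, the codeword of each is independent of $\mathbf Y$. By (3), the conditional law of $\mathbf Y$ is at most $NP^n_{Y|X_2}(\cdot|\mathbf x_2)$. By (2), each passes with probability at most $Ne^{-t_1}$.
- There are $M_1(M_2-1)$ other competitors. The codeword of each is independent of $\mathbf Y$, whose law is at most $NP_Y^n$. Each passes with probability at most $Ne^{-t_2}$.

The union bound gives the claim on average over codes, and hence for some code. ∎

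**Lemma 2.** *If $P_n\in\mathcal P_n$ and $P_n\to P$, possibly along a subsequence, then along that subsequence*
$$Z_n:=\frac{S_{n,P_n}-nI(P_n)}{\sqrt n}\Rightarrow Z_P.$$

*Proof.* Suppose $P_n(x)W(y|x)>0$. Both denominators in $j_{P_n}(x,y)$ lie between $P_n(x)W(y|x)$ and $1$, so
$$\log W(y|x)\le j_{P_n}(x,y)\le\log\frac1{P_n(x)}\le\log n. \tag{4}$$
The independent centred terms of $Z_n$ are therefore uniformly $O(n^{-1/2}\log n)$. The covariance of $Z_n$ is
$$V(P_n)=\sum_{x:P_n(x)>0}P_n(x)\,\mathrm{Cov}_{Y\sim W(\cdot|x)}\,j_{P_n}(x,Y).$$
A term with $P(x)>0$ tends to the corresponding term of $V(P)$. A term with $P(x)=0$ tends to zero, by (4) and because $u\log^2u\to0$ as $u\to0$. So $V(P_n)\to V(P)$, and Lindeberg's theorem applies. ∎

**Lemma 3.** *Suppose $z\in[-\infty,\infty)^2$ and $\Pr(Z_P\ge z)\ge1-\varepsilon$. For every $\delta>0$ there is $w\in G(P)$ with $z\le w+\delta$.*

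*Proof.* If $z$ is finite, take $w=z$. If both coordinates are $-\infty$, take any $w\in G(P)$. Otherwise, by symmetry, let $z=(-\infty,z_2)$. The coordinate $Z_{P,2}$ is either constant or has an everywhere positive density. In both cases $\Pr(Z_{P,2}\ge z_2-\delta)>1-\varepsilon$. So $w=(-b,z_2-\delta)$ lies in $G(P)$ for large $b$. ∎

## 4. The coding theorem

**Theorem 2.** *Let $R\ge0$ be arbitrary, and let $L_1\ge0$ if $R_1=0$. Then $L\in\mathcal L$ if and only if some $P\in\Pi$ has the following property: for every $\delta>0$ there are $\beta\ge0$, an input distribution $P'$ and $w\in G(P)$ with*
$$\ell\le\beta\,(I(P')-r)+w+\delta. \tag{5}$$

*Proof of the converse.* Every $L\in\mathcal L$ is itself achievable, by a diagonal argument. Indeed, let achievable pairs $L^{(i)}$ tend to $L$. Choose $n_i\uparrow\infty$ so that, for $n\ge n_i$, the $i$th sequence of codes meets its requirements in (1) to within $1/i$. Use that sequence for $n_i\le n<n_{i+1}$.

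So take codes satisfying (1). Put
$$t^{(n)}=A(\log M_{1,n},\log M_{2,n})-n^{1/4}.$$
Let $P_n$ attain $F_n(t^{(n)})$, and put $z^{(n)}=(t^{(n)}-nI(P_n))/\sqrt n$. Since $Ne^{-n^{1/4}}\to0$, the upper bound of Lemma 1 gives
$$\liminf_n\Pr(Z_n\ge z^{(n)})\ge1-\varepsilon. \tag{6}$$
The rate conditions in (1) give
$$\ell\le\sqrt n\,(I(P_n)-r)+z^{(n)}+o(1). \tag{7}$$

Pass to a subsequence along which $P_n\to P$ and $z^{(n)}\to z\in[-\infty,\infty]^2$. By Lemma 2, with $\arctan$ applied to each coordinate,
$$\arctan Z_n-\arctan z^{(n)}\Rightarrow\arctan Z_P-\arctan z.$$
The nonnegative quadrant is closed, so (6) implies $\Pr(Z_P\ge z)\ge1-\varepsilon$.

In particular, no coordinate of $z$ is $+\infty$, so $z^{(n)}$ is bounded above. Dividing (7) by $\sqrt n$ and taking the limit gives $I(P)\ge r$. Thus $P\in\Pi$.

Given $\delta>0$, Lemma 3 provides $w\in G(P)$ with $z\le w+\delta/2$. For any sufficiently large $n$ in the subsequence, (7) then yields (5) with $\beta=\sqrt n$ and $P'=P_n$.

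*Proof of achievability.* Let $P\in\Pi$ have the stated property. Fix $\delta>0$, and take $\beta,P',w$ as in (5). For $n\ge\beta^2$, let $P_n$ be a type that is within $1/n$, in every entry, of
$$\Big(1-\frac\beta{\sqrt n}\Big)P+\frac\beta{\sqrt n}P'.$$
Then $P_n\to P$. The entropy facts, the inequality $I(P)\ge r$ and (5) give
$$nI(P_n)\ge nr+\sqrt n\,\beta(I(P')-r)-O(\log n)\ge nr+\sqrt n\,(\ell-w-\delta)-O(\log n).$$

Put
$$a_k=nR_k+\sqrt nL_k,\qquad M_k=\big\lceil e^{a_k-4\delta\sqrt n}\big\rceil,\qquad t=(a_1,a_1+a_2)-3\delta\sqrt n.$$
For large $n$ we have $t\le nI(P_n)+\sqrt n\,(w-\delta)$. Lemma 2, applied to an open quadrant, gives
$$\liminf_nF_n(t)\ge\Pr(Z_P>w-\delta)\ge\Pr(Z_P\ge w)\ge1-\varepsilon.$$

The sign condition ensures $a_1\ge0$ for large $n$, and then $M_1\le2e^{a_1}$. Also $M_k-1\le e^{a_k-4\delta\sqrt n}$. So the term subtracted in Lemma 1 is at most $3Ne^{-\delta\sqrt n}$, which tends to zero. Hence $L-4\delta$ is achievable for every $\delta>0$, and $L\in\mathcal L$. ∎

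## 5. Proof of Theorem 1

It remains to express (5) in terms of tangent vectors. Let
$$\Omega=\{s\in\mathbb R^2:s\le I(P')\text{ for some }P'\},\qquad K=\operatorname{cl}\{\beta(s-r):\beta\ge0,\ s\in\Omega\}.$$
Since $G(P)$ is downward closed, the property in Theorem 2 says exactly that
$$\ell\in\operatorname{cl}(K+G(P)).$$

The set $\Omega$ is closed, downward closed and, by concavity of $I$, convex. Since $R$ is a boundary point, $r\in\partial\Omega$. Therefore the tangent cone $K$ is convex, contains the negative quadrant, and lies in a half-plane $\{v:\lambda\cdot v\le0\}$ with $0\ne\lambda\ge0$.

**Cases (i) and (ii).** Let $k$ be the coordinate with $I_k(P)=r_k$. The vector $I(P)-r\in K$ is a positive multiple of the other coordinate vector. So $K$ contains the half-plane $\{v_k\le0\}$, and hence equals it.

Lemma 3, with $z_k=q_k(P)$ and the other coordinate $-\infty$, shows that $\sup_{w\in G(P)}w_k=q_k(P)$. Thus $\operatorname{cl}(K+G(P))=\Gamma(P)$.

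**Case (iii).** The cone $K$ is a sector bounded by the two one-sided tangent rays of $\partial\Omega$ at $r$. Any point of $K$ can be raised in the direction $(1,1)$ until it meets one of these rays. As $G(P)$ is downward closed, we may replace $K$ by the union of the two rays in $K+G(P)$.

Put $C_k=\max_{P'}I_k(P')$. Since $0\le I_1\le I_2$ always, $\partial\Omega$ has three parts:

- the image under $A$ of the outer boundary of $\mathcal C$, an arc from $(0,C_2)$ to $(C_1,C_1)$;
- a horizontal ray going left from $(0,C_2)$;
- a vertical ray going down from $(C_1,C_1)$.

So the tangent directions are $T_-$ and $T_+$, except at the ends of the arc. At the first end $T_-$ is replaced by $(-1,0)$, and at the second $T_+$ is replaced by $(0,-1)$. These two directions add nothing to $G(P)$ and can be omitted.

If $C_1>0$, the two ends are the only boundary points with $R_1=0$ or $R_2=0$. The omissions then match the definition of $\Gamma$, and $K+G(P)=\Gamma(P)$.

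If $C_1=0$, then $\mathcal C=\{0\}\times[0,C_2]$, and the same argument covers its top point. At its other points a maximizer of $I_2$ falls in case (i), and $V_{11}\equiv0$. The union of the sets $\operatorname{cl}(K+G(P))$ and the union of the sets $\operatorname{cl}\Gamma(P)$ then both equal $\{v_1\le0\}$.

This proves the equivalence in Theorem 1.

**Closedness.** Suppose $T$ has a negative coordinate, and $\beta_iT+w_i$ converges with $\beta_i\ge0$ and $w_i\in G(P)$. Since $G(P)$ is bounded above, the $\beta_i$ are bounded. Along a subsequence both $\beta_i$ and $w_i$ converge, so the limit lies in $\mathbb R_+T+G(P)$. This set is therefore closed, which proves the last sentence of Theorem 1. ∎

## 6. Why the amendments are needed

These examples are not used in the proof.

**The sign condition.** Take binary inputs, $Y=(X_1,X_2)$ and $R=(0,\log4)$. The uniform distribution falls in case (ii), with $V=0$. The printed formula therefore admits $L=(-1,1)$. But that pair requires $M_{2,n}\ge4^ne^{\sqrt n/2}$ for large $n$. There are only $4^n$ outputs, so the probability of correct decoding tends to zero.

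**The closure.** Let $X_1$ be a bit and let $X_2=(U_1,U_2)$ be a pair of bits. The receiver sees $U_1$ exactly. It sees the product $U_1X_1$ and the bit $U_2$ through independent erasure channels, each with erasure probability $1/2$.

Put $c=\frac12\log2$ and $p=P(U_1=1)$, and let $h$ be the binary entropy. Then
$$I_1=\tfrac12H(U_1X_1|U_1,U_2)\le cp,$$
$$I_2=h(p)+\tfrac14\big[H(U_1X_1|U_1)+H(U_2|U_1)+H(U_1X_1,U_2|U_1)\big]\le h(p)+c(1+p).$$
Equality holds in the second bound exactly when $U_2$ is uniform given $U_1=0$ and $(X_1,U_2)$ is uniform given $U_1=1$. It then holds in the first bound too.

Thus $\Omega$ is the downward closure of the curve $p\mapsto(cp,\,h(p)+c(1+p))$. Let $r$ be its highest point, attained only at $p^*=2-\sqrt2$. Then $R=(cp^*,h(p^*)+c)>0$, and $T_\pm$ are positive multiples of $(\pm1,0)$. Every $P\in\Pi$ has $p=p^*$ and attains both bounds, so it falls in case (iii).

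Let $E_1,E_2$ indicate that the respective bits are not erased. For $P\in\Pi$,
$$j_P=\big(2c\,U_1E_1,\ \ 2c\,(U_1E_1+E_2)-\log P(U_1)\big),\qquad V(P)=c^2\begin{pmatrix}p^*&p^*\\p^*&1+p^*\end{pmatrix}.$$
This matrix is nonsingular. Hence every $w\in G(P)$ satisfies
$$\Pr(Z_{P,2}\ge w_2)>\Pr(Z_P\ge w)\ge1-\varepsilon,$$
so $w_2<q_2(P)$. By Lemma 3, $w_2$ can be arbitrarily close to $q_2(P)$. The printed formula therefore gives the open half-plane
$$L_1+L_2<c\sqrt{1+p^*}\;\Phi^{-1}(\varepsilon),$$
whereas $\mathcal L$ is closed by definition. By Theorem 1, $\mathcal L$ is the corresponding closed half-plane.
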